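# UNIVERSAL PEAK VALUES OF CONDUCTIVITY IN INHOMOGENEOUS INTEGER AND FRACTIONAL QUANTUM HALL SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diagonal conductivity of a macroscopic quantum Hall sample made of cells with independent random densities. We prove that its peak value at any integer or fractional transition equals half the Hall step, with relative error at most $\delta^{20/9-\epsilon}$. Here $\delta$ is the local transition width in units of the inhomogeneity. The local conductivity need not be universal or lie on a semicircle, and its peak may be much larger than the Hall step. The law of corresponding states for peak values follows with the same accuracy.

---

The height of the $\sigma_{xx}$ peak between two quantum Hall plateaus has long been a test of universality. Ando and Uemura [1] predicted a height that grows with the Landau level index, whereas the law of corresponding states [2] makes all transitions equivalent. Rokhinson, Su and Goldman [3] found in Corbino samples that the integer peaks with $3<\nu<16$ agree to about 7%. The fractional peaks, converted to composite fermion conductivities, had nearly the same value.

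For a mixture of two ideal quantum Hall liquids, Dykhne and Ruzin [4] derived a semicircle relation, which gives a peak equal to half the Hall step. Exact results are also known for two-phase Hall composites [5] and for networks of two-terminal junctions [6]. An inhomogeneous sample at finite temperature, however, contains regions where the local conductivity lies between the plateaus, and these regions dissipate nearly all the power. Ruzin, Cooper and Halperin [7] argued that their details drop out as $T\to0$, assuming a local peak no larger in order of magnitude than the Hall step. Other derivations assume the law of corresponding states [8]. We know of no proof of this universality for a general local conductivity, and of no bound on its error.

In this paper we give both, for a random cell model. The limiting value is that of Refs. [4,7]. What is new is the proof, an error exponent fixed by six-arm percolation, and the extension to parametrically large local peaks.

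We use units in which $e^2/h=1$ and consider a transition between plateaus $\sigma_1$ and $\sigma_2=\sigma_1+\Delta$. The plane is tiled by regular hexagonal cells, whose centers $x$ form a triangular lattice of unit spacing. The filling factor in cell $x$ is displaced from the transition by $\mu+V_x$, and $\mu$ is swept by the magnetic field. The $V_x$ are independent, identically distributed and bounded, with median zero and a density that is continuous and positive at zero. The local conductivity is

$$\sigma_{xx}=\Delta\, s(y),\qquad \sigma_{xy}=\sigma_1+\Delta\, g(y),\qquad y=(\mu+V_x)/\delta, \tag{1}$$

where $s>0$ and $g$ are continuous. Put $z=g+is$ and $\tau=1-1/z=\beta+it$, so that

$$t=\frac{s}{s^2+g^2},\qquad \beta=\frac{s^2-g(1-g)}{s^2+g^2}. \tag{2}$$

The plateaus are $\tau=\infty$ and $\tau=0$, and the semicircle is $\beta=0$. We assume only that, for some $\Lambda\ge1$,

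$$|\beta|\le\Lambda t, \tag{3}$$

$$t(y')\le\Lambda e^{y-y'}t(y)\quad(y'\ge y),\qquad t(y')\ge t(y)/\Lambda\quad(y\le y'\le y+1). \tag{4}$$

Condition (3) permits any deviation from the semicircle up to $\Lambda s$. Condition (4) says that the plateaus are approached exponentially, as observed in Ref. [9]. For example,

$$g=(1+e^{-y})^{-1},\qquad s=4s_0\,g(1-g)$$

has an arbitrary local peak $s_0$, and satisfies both conditions with $\Lambda=20(s_0+1/s_0)^2$.

For fixed $\delta$ and $\mu$ the medium is uniformly elliptic. It therefore has a nonrandom effective conductivity [10], which is isotropic by the sixfold symmetry. We mark effective quantities with a star. The resistance of a Corbino disc tends to $\ln(r_2/r_1)/(2\pi\sigma^*_{xx})$ when its radii grow at a fixed ratio.

**Theorem.** *For every $\epsilon>0$ there are $c,\delta_0>0$, depending only on $\epsilon$ and the distribution of $V$, such that the following holds. If $\delta<\delta_0$ and (3), (4) hold with $\Lambda\le\delta^{-c}$, then for every $\mu$*

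$$\bigl|s^{*2}-g^*(1-g^*)\bigr|\le\delta^{20/9-\epsilon}\,s^*, \tag{5}$$

*and the peak value satisfies*

$$\Bigl|\max_\mu\sigma^*_{xx}-\frac{\Delta}{2}\Bigr|\le\Delta\,\delta^{20/9-\epsilon}. \tag{6}$$

Thus all integer transitions have the same peak to this accuracy, even if their local peaks differ by a small power of $1/\delta$. The error is much smaller than the area fraction of the dissipating regions, which is of order $\delta$.

We begin the proof with an exact formula for the deviation. Write vectors as complex numbers and let $p\wedge q={\rm Im}(\bar pq)$. If $u$ is the potential, current conservation says that $z\nabla u$ is a gradient, $\nabla a$. With $b=a-u$,

$$\nabla b=\tau\nabla a. \tag{7}$$

Each of $a$ and $b$ solves a uniformly elliptic equation, so each is continuous and obeys the maximum principle. The equation for $a$ is $B(a,\varphi)=0$ for all test functions $\varphi$, where

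$$B(f,\varphi)=\int\nabla\varphi\wedge\tau\nabla f,\qquad E(f)=B(f,f)=\int t|\nabla f|^2. \tag{8}$$

By (3), the integrand of $B$ is at most $2\Lambda t|\nabla f||\nabla\varphi|$ in modulus. We write $E(f;D)$ for the energy in a region $D$.

On a torus of $N\times N$ cells, let $(a_1,b_1)$ and $(a_2,b_2)$ be the solutions in which $\nabla a$ has mean $1$ and $i$, respectively. As $N\to\infty$, the mean of $\nabla b_l$ tends to $\tau^*=1-1/z^*$ times that of $\nabla a_l$ [10]. The mean of a wedge product of periodic gradients is the wedge product of their means. Apply this to

$$\nabla a_l\wedge\nabla b_l=t|\nabla a_l|^2,\qquad \nabla a_1\wedge\nabla b_2-\nabla a_2\wedge\nabla b_1=2\beta\,\nabla a_1\wedge\nabla a_2 .$$

With $H$ the cell at the origin, translation invariance gives

$$t^*=\lim_{N\to\infty}\frac{\mathbb E\,E(a_l;H)}{|H|},\qquad \beta^*=\lim_{N\to\infty}\frac1{|H|}\,\mathbb E\int_H\beta\,\nabla a_1\wedge\nabla a_2. \tag{9}$$

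Jacobian formulas of this kind are known for Hall composites [11].

From now on $\epsilon$ is small and fixed, $\Lambda\le\delta^{-\epsilon}$, and $\delta$ is small depending on $\epsilon$. Positive constants $C,c$ are independent of $\epsilon,\delta,\Lambda,\mu,N$, while $C_\epsilon$ may depend on $\epsilon$. We shall show that

$$|\beta^*|\le\delta^{20/9-C\epsilon}\,t^*. \tag{10}$$

By (2), this is (5) after renaming $\epsilon$.

Multiplying $\tau$ by a positive constant does not change $\beta^*/t^*$. In proving (10) we may therefore take $t=1$ at $V=0$. Condition (4) then gives

$$t\ge1/\Lambda\ \text{ for }V\le\delta,\qquad t\le\Lambda\ \text{ for }V\ge-\delta. \tag{11}$$

Set

$$w=\delta^{1-2\epsilon},\qquad r=\delta^{-4/3+8\epsilon},\qquad \eta=\Lambda\exp(-\delta^{-2\epsilon}).$$

Call a cell *black* if $V<-w$, *white* if $V>w$, and *grey* otherwise. By (4), black cells have $t\ge1/\eta$ and white cells have $t\le\eta$. A cell is grey with probability at most $Cw$.

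A cell is *$k$-screened within $R$* if, within distance $R$, it is surrounded by a circuit of non-grey cells that changes color at most $k$ times. This event is independent of the cell's own value. Let $m$ be the sum of the oscillations of $a_1,a_2,b_1,b_2$ on the disc of radius $r+2$ about the origin. We need three estimates:

i) A cell fails to be 2-screened within $r$ with probability at most $\delta^{5/3-C\epsilon}$. It fails to be 4-screened within $r$ with probability at most $\delta^{35/9-C\epsilon}$.

ii) The integral $\int_Ht|\nabla a_1\wedge\nabla a_2|$ is always at most $Cm^2$. It is at most $\delta^{50}m^2$ if $H$ is not grey or is 4-screened within $r$.

iii) For every event $\mathcal B$ determined by the cells within distance $r$ of the origin,

$$\limsup_{N\to\infty}\mathbb E[m^2\mathbf 1_{\mathcal B}]\le\delta^{-8/3-C\epsilon}\,t^*\,\mathbb P(\mathcal B).$$

Apply iii) to the sure event, and to the event that $H$ is grey and not 4-screened. With (3), (9), i) and ii), this gives

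$$|\beta^*|\le C\Lambda\,\delta^{-8/3-C\epsilon}\,t^*\bigl(w\,\delta^{35/9-C\epsilon}+\delta^{50}\bigr).$$

Since $1+35/9-8/3=20/9$, Eq. (10) follows. Physically, only junctions of three conducting paths contribute, as in theories of the hopping Hall effect [12].

*Proof of i).* The argument is a version of near-critical stability [13]. Recolor each grey cell black or white according to the sign of $V$. This gives critical site percolation.

Let $k=2$ or $4$. By planar duality, an annulus either contains a circuit around its hole with at most $k$ color changes, or is crossed by $k+2$ arms of alternating colors. For radii $R$ and $MR$, the second event has probability at most $M^{-\alpha_k+\epsilon}$, provided $M$ is large and $R\ge R_0(M)$ [14]. Here $\alpha_2=5/4$ and $\alpha_4=35/12$. Fix such an $M$ with $M^\epsilon\ge128$.

We use the following rerouting. Suppose that a closed path winding around the origin visits a grey cell $x$. Suppose also that $x$ is 2-screened by a circuit that does not enclose the origin. Each excursion of the path inside this circuit begins and ends on the circuit. Replace it by an arc of the circuit, choosing an arc of one color if the ends have the same color, and an arc with one change otherwise. This removes $x$, adds no grey cells, preserves the winding number, and does not increase the number of color changes. Erasing loops at the end gives a circuit around the origin.

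Let $R_n=(4M)^nR_0$. The annuli $R_n/2<|x|<2MR_n$ are disjoint. Let $f_{n,k}$ be the probability that the $n$th of them contains no non-grey circuit around the origin with at most $k$ changes. By rerouting, such a failure requires one of two events in the smaller annulus $R_n\le|x|\le MR_n$. Either it is crossed by $k+2$ alternating arms, or it contains a grey cell that is not 2-screened within $R_n/4$. Hence

$$f_{n,k}\le M^{-\alpha_k+\epsilon}+C(MR_n)^2\,w\prod_{j\le n-2}f_{j,2}. \tag{12}$$

Assume inductively that $f_{j,k}\le(4M)^{-\alpha_k+2\epsilon}$ for $j<n$ and both $k$. If $R_n\le r$, the last term in (12) is at most

$$C_\epsilon wR_n^{3/4+2\epsilon}\le C_\epsilon\delta^{4\epsilon/3}.$$

For small $\delta$ we obtain $f_{n,k}\le2M^{-\alpha_k+\epsilon}\le(4M)^{-\alpha_k+2\epsilon}$, which closes the induction. Multiplying over the annuli inside radius $r$ bounds the probabilities in i) by $C_\epsilon r^{-\alpha_k+2\epsilon}$, as required.

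*Proof of ii).* Let $(a,b)=\cos\theta\,(a_1,b_1)+\sin\theta\,(a_2,b_2)$. Consider a point within $r+1$ of the origin, at distance at least $\rho\le1/4$ from every vertex of the tiling. We first show that there

$$|\nabla a|+|\nabla b|\le Cm/\rho, \tag{13}$$

whatever the cell conductivities.

By (7), $b-\tau a$ is holomorphic in each cell, so $a$ and $b$ are harmonic there. This settles points farther than $\rho/10$ from the edges. For any other point, take a complex coordinate $\zeta$ centered at the nearest edge point, with the edge along the real axis. The disc $|\zeta|<\rho/2$ meets only two cells, with parameters $\tau_+$ above and $\tau_-$ below. The function

$$G(\zeta)=\frac{b(\bar\zeta)-\bar\tau_-a(\bar\zeta)-b(\zeta)+\tau_+a(\zeta)}{t_++t_-}$$

is holomorphic in the upper half-disc. Its imaginary part is a convex combination of $a(\zeta)$ and $a(\bar\zeta)$, so $|G'|\le Cm/|{\rm Im}\,\zeta|$ for $|\zeta|\le\rho/4$.

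On the real axis $G$ is a fixed complex multiple of $a$. It therefore extends by Schwarz reflection, with the same bound on $G'$. The maximum principle for $(\zeta^2-\rho^2/16)G'$ on $|\zeta|\le\rho/4$ now gives $|G'|\le Cm/\rho$ for $|\zeta|\le\rho/8$.

The harmonic function $a(\zeta)-a(\bar\zeta)$ vanishes on the axis, so its gradient obeys the same bound. Since

$$a(\zeta)={\rm Im}\,G+\frac{t_-}{t_++t_-}\bigl[a(\zeta)-a(\bar\zeta)\bigr],$$

the bound on $\nabla a$ follows. The pair $(b,-a)$ satisfies (7) with $-1/\tau$ in place of $\tau$, which gives the bound on $\nabla b$. Equations (3), (7) and (13) also imply

$$|\nabla a|\le C\eta m/\rho\ \text{ in black cells},\qquad |\nabla b|\le C\Lambda\eta m/\rho\ \text{ in white cells}. \tag{14}$$

Near a vertex, let $e(\rho)$ be the energy of $a$ in the disc of radius $\rho$. Since $t|\nabla a|^2=\nabla a\wedge\nabla b$, Stokes' formula gives

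$$e(\rho)=\oint(a-a_0)\,db$$

for any constant $a_0$. In particular $e(1/4)\le Cm^2$ by (13).

Choose $a_0$ to be a value of $a$ on the circle, in the cell with the largest $t$. The three cells are mutually adjacent, so any point of the circle can be joined to the chosen point by an arc on which $t$ is at least its starting value. Hence $\oint t(a-a_0)^2\le C\rho^2e'(\rho)$. Also $|\nabla b|^2/t\le2\Lambda^2t|\nabla a|^2$. The Cauchy–Schwarz inequality gives $e\le C\Lambda\rho e'$, and so

$$e(\rho)\le Cm^2(4\rho)^{c/\Lambda}. \tag{15}$$

Taking $\rho=1/4$ in (13) and (15) shows that $E(a;H)\le Cm^2$ for every $\theta$. If $H$ is not grey, take $\rho=\eta^{1/4}$ in (13)–(15) instead. Then

$$E(a;H)\le Cm^2\bigl(\Lambda\eta^{1/2}+\eta^{c/\Lambda}\bigr)\le\delta^{200}m^2,$$

because $\eta^{c/\Lambda}\le C\exp(-c\delta^{-\epsilon})$.

Finally, suppose that $H$ is 4-screened within $r$. Let $\gamma$ be the polygon through the cell centers of the screening circuit. It has length at most $Cr^2$, stays at distance at least $1/4$ from the vertices, and has at most two black arcs.

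If there are two black arcs, choose $\theta$ so that $a$ takes the same value $a_0$ at one point of each. Otherwise take any $\theta$, and let $a_0$ be a value of $a$ on $\gamma$, on the black arc if there is one. By (14), $|a-a_0|\le Cr^2\eta m$ on the black arcs and $|\nabla b|\le C\Lambda\eta m$ on the white arcs. Therefore

$$E(a;H)\le\oint_\gamma(a-a_0)\,db\le C\Lambda r^4\eta\,m^2\le\delta^{200}m^2.$$

The product $\nabla a_1\wedge\nabla a_2$ is unchanged if $a_1,a_2$ are replaced by the combinations with angles $\theta$ and $\theta+\pi/2$. The Cauchy–Schwarz inequality now gives all the assertions of ii).

*Proof of iii).* Let $L=\delta^{-4/3-\epsilon}$. For $j\ge0$, let $A_j$ consist of the cells with $2^jL\le|x|<2^{j+1}L$, and let $D_j$ consist of those with $|x|<2^jL$. Call $A_j$ *good* if it contains two circuits around the origin, $\Gamma$ in its outer half and $\Gamma'$ in its inner half, such that

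$$\sum_\Gamma\frac1t\le K_j,\qquad\sum_{\Gamma'}t\le K_j,\qquad K_j=4^j\delta^{-C_1\epsilon}.$$

We claim that, for a suitable constant $C_1$,

$$\mathbb P(A_j\text{ is not good})\le Ce^{-c2^j}. \tag{16}$$

Cells with $V\le\delta$ have density $p\ge1/2+c\delta$. The percolation correlation length is $(p-1/2)^{-4/3+o(1)}$, and rectangles of fixed shape much larger than this are crossed with probability tending to one [14,15]. So, with probability tending to one as $\delta\to0$, these cells surround a given point by a circuit at distances between $0.6L$ and $0.7L$.

Reroute this circuit around every grey cell that is 2-screened within $r$. The circuit has no white cells, so only black arcs are added. By i), the expected number of grey cells in the region that are not so screened is at most $CL^2w\,\delta^{5/3-C\epsilon}\le\delta^{-C\epsilon}$. By Markov's inequality and (11), with probability tending to one the rerouted circuit has

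$$\sum 1/t\le\Lambda\delta^{-C\epsilon}+CL^2\eta\le\delta^{-C'\epsilon}.$$

Call a point of the square grid of spacing $L$ *fine* if a circuit with this bound surrounds it at distances between $0.55L$ and $0.75L$. These events are independent for points at least $2L$ apart. The circuits of neighboring fine points intersect, because both enclose the midpoint and neither encloses the other.

By the Peierls argument, except with probability $Ce^{-c2^j}$, the outer half of $A_j$ contains a closed chain of fine points around the origin, at distance at least $L$ from its boundary. The union of their circuits contains the required $\Gamma$. Exchanging black with white and $t$ with $1/t$ gives $\Gamma'$. This proves (16).

Fix a good annulus and drop the index $j$. Translates of the polygon of $\Gamma$ by less than $1/4$ stay within the cells of $\Gamma$. Averaging over them shows that, for any $f$ of finite energy, some translate $\gamma$ satisfies

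$$({\rm osc}_\gamma f)^2\le\Bigl(\int_\gamma|\nabla f|\Bigr)^2\le CK\,E(f;A). \tag{17}$$

Inside $\gamma$, truncate $f$ to its range on $\gamma$. Call the result $\tilde f$, and let $f_0$ lie in that range. Let $\chi$ vanish inside the polygon of $\Gamma'$ and rise to one, with bounded gradient, within the cells of $\Gamma'$. Then

$$Pf=f_0+\chi(\tilde f-f_0)$$

is constant on $D$ and equals $f$ outside $A\cup D$. Since $E(\chi)\le CK$, Eq. (17) gives

$$E(Pf;A)\le CK^2E(f;A). \tag{18}$$

Now resample the cells of $D$ independently. Let $a$ be $a_1$ or $a_2$, and let $a'$ be the corresponding solution in the resampled medium. The function $v=a-Pa'$ is periodic, so $B(a,v)=0$. We also have $B(a',Pv)=0$, because $Pv$ is constant wherever the two media differ. Consequently

$$E(v)=B(a',Pv)-B(Pa',v).$$

The two integrands vanish in $D$ and cancel outside $A\cup D$. By (18),

$$E(v)\le C\Lambda K\,E(a';A)^{1/2}E(v)^{1/2}.$$

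It follows that $E(a;A)\le C\Lambda^2K^2E(a';A)$.

Apply (17) to $a$. Apply its analogue on $\Gamma'$ to $b$, using $|\nabla b|^2/t\le2\Lambda^2t|\nabla a|^2$. The maximum principle then gives

$$m^2\le C\Lambda^4K^3\bigl[E(a_1';A)+E(a_2';A)\bigr]. \tag{19}$$

The right side is independent of the original cells in $D$. By (9), each energy in it has expectation at most $C4^jL^2(t^*+o(1))$, uniformly in $j$.

Use (19) on the first good annulus. For $j\ge1$, the events $\mathcal B$ and "$A_{j-1}$ is not good" are independent of each other, and both are determined by $D_j$. The probability that no annulus fitting in the torus is good decays exponentially in $N$. At fixed $\delta$ and $\mu$, the interior elliptic estimate gives $m=O(N)$, so this exceptional event contributes nothing in the limit. Thus

$$\limsup_{N\to\infty}\mathbb E[m^2\mathbf 1_{\mathcal B}]\le C\,\mathbb P(\mathcal B)\,\Lambda^4L^2t^*\sum_{j\ge0}e^{-c2^j}4^jK_j^3 .$$

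This proves iii), and with it (5).

It remains to deduce (6). We return to the original normalization of $t$ and put $\kappa=\delta^{20/9-\epsilon}$. Equation (5) gives $s^*(s^*-\kappa)\le1/4$, so $s^*\le1/2+\kappa$ for every $\mu$.

For the lower bound, note that $\tau^*$ is continuous in $\mu$, since the local coefficients vary continuously in the supremum norm. Equation (9) gives $|\beta^*|\le\Lambda t^*$ and $t^*\ge\min t$. If $\ell$ is the linear part of $a_1$, then $E(a_1)=B(a_1,\ell)$, which gives $t^*\le4\Lambda^2\max t$. By (4), $|\tau^*|$ therefore runs from $\infty$ to $0$ as $\mu$ increases. At some $\mu$ it equals one, which means $g^*=1/2$. There (5) gives $s^*(s^*+\kappa)\ge1/4$, so $s^*\ge1/2-\kappa$. This completes the proof. ∎

The relation between integer and fractional peaks now follows. Let $\Sigma=\sigma^*_{xy}+i\sigma^*_{xx}$. The composite fermion conductivity used in Ref. [3], with $2p$ attached flux quanta, is defined by $1/\Sigma=1/\Sigma_{cf}+2p$. The plateaus $n$ and $n+1$ correspond to $n/q_1$ and $(n+1)/q_2$, where $q_1=2pn+1$ and $q_2=q_1+2p$. Direct substitution gives

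$$\tau^*=\frac{\Sigma-\sigma_2}{\Sigma-\sigma_1}=\frac{q_1}{q_2}\,\frac{\Sigma_{cf}-n-1}{\Sigma_{cf}-n}=\frac{q_1}{q_2}\,\tau^*_{cf}.$$

The ratio $\beta^*/t^*$ is thus the same for electrons and composite fermions, and the preceding argument applies to both. We obtain

$$\sigma^{peak}_{\rm IQHE}=\tfrac12+O(\kappa),\qquad \sigma^{peak}_{cf}=\tfrac12+O(\kappa),\qquad \sigma^{peak}_{\rm FQHE}=\frac{\frac12+O(\kappa)}{q_1q_2}, \tag{20}$$

with $\kappa$ evaluated at the width of the transition concerned. No relation between the local laws of different transitions has been assumed. As noted in Ref. [7], the electron and composite fermion maxima occur at different points of the semicircle.

The theorem has definite limits. It concerns independent cells with a local conductivity, and the sample size is taken to infinity first. We have not made $\delta_0$ explicit. The exponent $20/9$ is proved as an upper bound on the error; we expect it to be sharp for a generic local law, but have not proved this.

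The theorem also does not reproduce the values $0.20$–$0.35\,e^2/h$ measured in Ref. [3]. It shows that, in this model at small $\delta$, no admissible local law can produce such a deficit in a macroscopic disc. This is consistent with the finite-size explanation of Ref. [7].

In conclusion, we have proved that random inhomogeneity makes the conductivity peaks of a macroscopic sample universal, starting from local conductivities that are not. The peak value, the semicircle relation and the correspondence between integer and fractional transitions all hold with error at most $\delta^{20/9-\epsilon}$.

---

**References**

[1] T. Ando and Y. Uemura, J. Phys. Soc. Jpn. **36**, 959 (1974).

[2] J. K. Jain, S. A. Kivelson and N. Trivedi, Phys. Rev. Lett. **64**, 1993 (1990); S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[3] L. P. Rokhinson, B. Su and V. J. Goldman, Solid State Commun. **96**, 309 (1995).

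[4] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994); I. Ruzin and S. Feng, Phys. Rev. Lett. **74**, 154 (1995).

[5] G. W. Milton, Phys. Rev. B **38**, 11296 (1988).

[6] J. Kucera and P. Streda, J. Phys. C **21**, 4357 (1988); E. Shimshoni and A. Auerbach, Phys. Rev. B **55**, 9817 (1997).

[7] I. M. Ruzin, N. R. Cooper and B. I. Halperin, Phys. Rev. B **53**, 1558 (1996). See also N. R. Cooper, B. I. Halperin, C.-K. Hu and I. M. Ruzin, Phys. Rev. B **55**, 4551 (1997).

[8] C. P. Burgess, R. Dib and B. P. Dolan, Phys. Rev. B **62**, 15359 (2000).

[9] D. Shahar *et al.*, Solid State Commun. **107**, 19 (1998).

[10] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994); A. Bourgeat and A. Piatnitski, Ann. Inst. H. Poincaré Probab. Statist. **40**, 153 (2004).

[11] M. Briane, D. Manceau and G. W. Milton, J. Math. Anal. Appl. **339**, 1468 (2008). For the form at arbitrary field and its history, see Y. Zhang, Y. Hu, W. Cai, G. Wang and Z. Huang, arXiv:2612.43499.

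[12] L. Friedman and M. Pollak, Philos. Mag. B **38**, 173 (1978).

[13] C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).

[14] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[15] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
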